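\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sing}{\mathcal{S}}

\title[PSC obstruction on fiber bundles]{Positive scalar curvature obstruction on fiber bundles over aspherical connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a fiber bundle with incompressible fiber $F$ over $X\#M$, where $X$ is a closed aspherical manifold. We show that $E$ has no metric of positive scalar curvature (PSC) if $\dim F\le 11$ and no PSC manifold maps to $F$ with degree one. There is no spin condition and no bound on the dimension of the base. Schoen--Yau--Schick fibers, and fibers of nonzero Rosenberg index when the universal covering of $E$ is spin, are treated in all dimensions. As a consequence, Rosenberg's $S^1$ stability conjecture holds for spin and for oriented totally nonspin $11$-manifolds, even with $S^1$ replaced by any aspherical manifold. We also determine exactly which principal $S^1$ bundles over an oriented $X\#M$ carry PSC metrics.
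\end{abstract}

\maketitle

\section{Introduction}

A product $F\times B$ of closed manifolds carries a metric of positive scalar curvature (PSC) as soon as $F$ does. For $B=S^1$ the converse is Rosenberg's stability conjecture \cite{Ros}, which is false when $\dim F=4$. In dimensions $5$ and $6$ it follows from minimal hypersurfaces and surgery \cite{SY79,Rad}. The generic regularity theorem of Chodosh, Mantoulidis, Schulze and Wang \cite{CMSW} carries this argument up to $\dim F=10$; see \cite{LeB}. (A version for manifolds of zero Euler characteristic is proposed in \cite{Xu}; \cite{LeB} gives counterexamples in dimension four.)

In \cite{He23}, He studied the twisted form of this question.

\begin{prob}\label{prob}
Let $E$ be a fiber bundle over $B$ with fiber $F$. When does an obstruction to PSC on $F$ pass to $E$?
\end{prob}

Throughout, $F$ and $B$ are closed and connected, $d=\dim F\ge1$, $m=\dim B\ge 1$, and a tilde denotes a universal covering. The fiber is \emph{incompressible} if $\pi_1(F)\to\pi_1(E)$ is injective.

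\begin{definition}
Let $F$ be oriented. It is in the class $NPSC^+$ if no closed oriented PSC manifold maps to $F$ with degree $1$. It is \emph{totally nonspin} if $\tilde F$ is not spin. It is \emph{Schoen--Yau--Schick (SYS)} if $[F]\smallfrown\alpha_1\smallfrown\dots\smallfrown\alpha_{d-2}\in H_2(F;\Z)$ is not spherical for some $\alpha_i\in H^1(F;\Z)$.
\end{definition}

The known results closest to ours are the following.

\begin{example}\label{known}
$\quad$

(a) (\cite{He23}) Let $B=X\#M$, where $X$ is nonpositively curved or is an aspherical $3$-manifold, and let $F$ be incompressible. Then $E$ has no PSC metric in each of these cases: $F$ is aspherical, $d\le5$ and $m+d\le7$; $F\in NPSC^+$, $m+d\le 7$, and $E$ is spin or $F$ is totally nonspin; $E$ is spin and $F$ has nonzero Rosenberg index.

(b) (\cite{He24}) If $B$ is aspherical of dimension $4$ or $5$, $m+d\le7$, and $F$ has no PSC metric, then $E$ has none.

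(c) (\cite{Zei17}) If $B$ is aspherical, $\pi_1(B)$ has finite asymptotic dimension, $E$ is spin and $F$ has nonzero Rosenberg index, then $E$ has no PSC metric.

(d) In all dimensions, closed oriented PSC manifolds are rationally inessential \cite{OAI1}, and complete manifolds with $Sc\ge1$ have bounded codimension two width \cite{OAI2}. The Dirac class of a closed spin PSC manifold vanishes in the equivariant $KO$-homology of the universal proper space \cite{MWXYZ}.

(e) In all dimensions, enlargeable manifolds \cite{BZ} and SYS manifolds \cite{Jia} have no PSC metric.
\end{example}

The results in (c), (d) and (e) concern particular obstructions. Those in (a) and (b) allow the fiber to be obstructed for an unspecified reason, but they require $\dim E\le7$. Our main result removes every restriction on the dimension of the base and on the geometry of $X$.

\begin{theorem}\label{main}
Let $E$ be a fiber bundle over $B=X\#M$ with oriented incompressible fiber $F^d$, where $X$ is a closed aspherical manifold and $M$ is any closed manifold. Assume one of the following:
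\begin{enumerate}
\item $F\in NPSC^+$ and $d\le 11$;
\item $F$ has no PSC metric, $d\le11$, $d\ne4$, and either $F$ is totally nonspin or $\tilde E$ is spin (in the latter case, assume that $F$ is spin if $d=11$);
\item $F$ is SYS;
\item $F$ and $\tilde E$ are spin, and $F$ has nonzero Rosenberg index.
\end{enumerate}
Then $E$ admits no PSC metric.
\end{theorem}

Up to passing to orientation coverings, this contains the nonexistence statements in Example \ref{known}(a)--(c). Cases (1) and (2) are the main point. Case (1) has no spin hypothesis, and case (2) proves He's relative aspherical conjecture \cite{He24} for the fiber bundles it covers. Case (4) is included for completeness and is close to \cite{MWXYZ}. For products we obtain a necessary and sufficient condition.

\begin{corollary}\label{products}
Let $B=X\#M$ as above and $F^d$ be oriented, with $5\le d\le11$. If $d=11$, assume that $F$ is spin or totally nonspin.
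\begin{enumerate}
\item If $\tilde B$ is spin, then $F\times B$ admits a PSC metric if and only if $F$ does.
\item If $\tilde B$ is not spin, then $F\times B$ admits a PSC metric if and only if $F\notin NPSC^+$.
\end{enumerate}
\end{corollary}

Even for $B=T^m$ we know of no earlier proof of (1) once $m+d\ge12$. For $B=S^1$ and $d=11$ it extends the stability conjecture to a dimension in which generic regularity is not known.

One would like Theorem \ref{main}(1) and (2) to hold with no bound on $d$. \emph{We have not proved this.} For $B=S^1$, case (2) without the bound would give Rosenberg's conjecture for spin and totally nonspin manifolds in all dimensions. The other hypotheses are discussed in Example \ref{sharp}.

\medskip

For $S^1$ bundles the answer is complete, and incompressibility is not needed.

\begin{theorem}\label{circle}
Let $B=X\#M$ be oriented, with $X$ closed aspherical, and let $E$ be a principal $S^1$ bundle over $B$. Then $E$ admits a PSC metric if and only if the fiber is null-homotopic in $E$ and $\tilde B$ is not spin.
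\end{theorem}

He \cite{He23} proved nonexistence for homotopically nontrivial fibers when $m\le6$ and $X$ is as in Example \ref{known}(a). Theorem \ref{circle} shows in particular that no principal $S^1$ bundle over an oriented $3$-manifold without PSC admits PSC, as also stated in \cite{Deng}. PSC circle bundles over enlargeable manifolds were constructed by Kumar and Sen \cite{KS}.

\medskip

Both theorems come from one statement, Theorem \ref{master}: if $E$ has a PSC metric and $d\le11$, then $F$ is bordant to a PSC manifold over a suitable covering of $E$. The stretching theorem of \cite{OAI2} makes the base directions arbitrarily long, and we then remove them one at a time by minimal hypersurfaces. Three points need care.

First, the theorem of \cite{CMSW} concerns minimizers in a homology class, not $\mu$-bubbles. We produce such a minimizer inside a band by passing to a steep graph with an exponential weight. Second, the minimizer is singular in high dimensions, but for $d\le10$ its singular set misses a generic fiber. A second graph moves the singular set far away from that fiber. Third, for $d=11$ the singular set meets a generic fiber in a totally disconnected set, which is invisible to the fundamental group. We carry this set along and remove it at the end by doubling.

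Graphs of prescribed mean curvature enter scalar curvature geometry with \cite{SY81}, and are used with weights in \cite{BW,OAI1,OAI2}. The use of a potential concentrated on the singular set is taken from the descent schemes of \cite{BHHSZ,BW,BZ}. Doubling along a mean convex boundary is due to Gromov and Lawson \cite{GL80a}; see \cite{Chen} for a recent related use.

\medskip

Sec.~2 contains the two graph constructions and Sec.~3 the dimension reduction. Theorem \ref{main} and Corollary \ref{products} are proved in Sec.~4, and Theorem \ref{circle} in Sec.~5. Two topological lemmas are left to the appendix.

\section{Capillary graphs and minimal hypersurfaces in weighted manifolds}

\subsection{Weighted scalar curvature}
A \emph{weighted metric} is a pair $(g,\rho)$ with $\rho$ a positive smooth function. Put
\[
Sc(g,\rho)=Sc_g-2\Delta\log\rho-|\nabla\log\rho|^2,\qquad Ric_\rho=Ric-\nabla^2\log\rho,
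\]
$\Div_\rho V=\rho^{-1}\Div(\rho V)$ and $\Delta_\rho=\Div_\rho\nabla$. A hypersurface with unit normal $\nu$ and mean curvature $H_0$ has weighted mean curvature $H=H_0+\partial_\nu\log\rho$. Under a normal variation with speed $\omega$,
\begin{equation}\label{var}
\dot H=-\Delta_\rho\omega-(|A|^2+Ric_\rho(\nu,\nu))\omega .
\end{equation}

\begin{lemma}\label{formulas}
Let $(Y^n,g,\rho)$ be a weighted manifold.
\begin{enumerate}
\item For a two-sided hypersurface $\Sigma$ and $\omega>0$ on $\Sigma$,
\[
Sc(g|_\Sigma,\rho\omega)=Sc(g,\rho)+|A|^2+H^2+2\dot H/\omega+|\nabla\log\omega|^2 .
\]
\item For positive functions $\omega,G$ on $Y$,
\[
Sc(g,\rho\omega G^{1/2})\ge Sc(g,\rho\omega)-|\nabla\log\omega|^2-\Delta_\rho G/G+\tfrac12|\nabla\log G|^2 .
\]
\item For a positive function $\lambda$ on $Y$,
\[
Sc(\lambda^2g,\lambda^{2-n}\rho)=\lambda^{-2}\big(Sc(g,\rho)-2\Delta\log\lambda-(n-2)|\nabla\log\lambda|^2\big).
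\]
\item Let $Y\ne\varnothing$ be compact with $Sc(g,\rho)>0$. If $Y$ is closed, then $n\ge2$ and $Y$ admits a PSC metric. If $n\ge3$ and $H=0$ on $\partial Y$, then the double of $Y$ admits a PSC metric.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss equation and the definition give
\begin{align*}
Sc(g,\rho)&=Sc(g|_\Sigma,\rho)+2Ric_\rho(\nu,\nu)+|A|^2-H^2,\\
Sc(g,\rho\omega)&=Sc(g,\rho)-2\Delta_\rho\omega/\omega+|\nabla\log\omega|^2 .
\end{align*}
Together with \eqref{var} these prove (1). The second identity also gives
\[
Sc(g,\rho\omega G^{1/2})=Sc(g,\rho\omega)-\Delta_\rho G/G+\tfrac34|\nabla\log G|^2-\langle\nabla\log\omega,\nabla\log G\rangle,
\]
which implies (2). Item (3) follows from the conformal change formulas.

For (4), integration by parts gives
\[
\int_Y(4|\nabla w|^2+Sc_g\,w^2)+2\int_{\partial Y}H_0w^2=\int_Y\big(4\rho|\nabla(w/\sqrt\rho)|^2+Sc(g,\rho)w^2\big).
\]
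For $n\le2$ take $w=1$ on a component. For $n\ge3$ we have $4<4(n-1)/(n-2)$, so the conformal Laplacian with its natural boundary condition is positive. Hence some conformal metric has PSC and strictly mean convex boundary, and the double has a PSC metric by \cite[Theorem 5.7]{GL80a}.
\end{proof}

\begin{lemma}\label{graph}
Let $(Y,g,\rho)$ be closed. Let $a(z,t)$ be smooth on $Y\times\R$ and nondecreasing in $t$, with $a$ and $\nabla_za$ bounded. For each $T\ge1$ there is a smooth function $v$ such that, with $u=Tv$ and $W=\sqrt{1+|\nabla u|^2}$,
\begin{equation}\label{cap}
\Div_\rho(\nabla u/W)=H:=v+a(\cdot,v).
\end{equation}
Put $g_T=g+du^2$. The following hold.
\begin{enumerate}
\item $|v|\le\sup|a|$ and $W\le CT$, with $C$ independent of $T$.
\item $Sc(g_T,\rho/W)\ge Sc(g,\rho)+H^2-2|\nabla_za|+|d\log W|^2_{g_T}$.
\item $\Delta_{g_T,\rho}u=H/W$ and $|\Delta_{g_T}u|\le|H|+|\nabla\log\rho|$.
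\item Let $K$ be a compact subset of an open set $U$. There is $C_0$, depending only on $K$ and $(U,g,\rho)$, such that $t+a(\cdot,t)>C_0$ on $U$ implies $v\le t$ on $K$, and $t+a(\cdot,t)<-C_0$ on $U$ implies $v\ge t$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of a solution in $Y\times\R$ has induced metric $g_T$ and weighted mean curvature $H$ for the downward normal. This gives (3). Downward translation has normal speed $\omega=1/W$, and for this speed
\[
\dot H/\omega=\langle\nabla u,\nabla H\rangle/W\ge \frac{|\nabla u|^2}{TW}-|\nabla_za| .
\]
So (2) follows from Lemma \ref{formulas}(1). At a minimum of $\omega$, \eqref{var} bounds $\dot H/\omega$ from above by $\sup|Ric_\rho|$, whence $W\le CT$. The bound on $v$ is the maximum principle. These estimates hold uniformly when $a$ is replaced by $\tau a$, $0\le\tau\le1$, and the linearized operator is invertible. Existence follows by the continuity method.

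For (4), suppose that $v(z_0)>t$ with $z_0\in K$. Let $r=\dist(z_0,\cdot)$, and fix a small $r_0$ depending on $K$ and $U$. The function $u+\sqrt{r_0^2-r^2}$ attains its maximum over $\{r\le r_0\}$ at an interior point. At that point $v>t$ and $H\le\Div_\rho(r\nabla r/r_0)\le C_0$. This contradicts $t+a(\cdot,t)>C_0$. The other statement is symmetric.
\end{proof}

\subsection{A minimizing hypersurface in a band}
We use the following form of generic regularity.

\begin{theorem}[{\cite[Theorem 1.2]{CMSW}}]\label{generic}
Fix a nonzero class in $H_{N-1}(Z;\Z)$, where $Z^N$ is a closed oriented Riemannian manifold. After an arbitrarily $C^\infty$-small change of the metric, the class has a minimizing integral cycle whose singular set is empty if $N\le11$, and has Hausdorff dimension less than $N-11$ if $N\ge12$.
\end{theorem}

\begin{proposition}\label{cut}
Let $(Y^N,g,\rho)$ be oriented, $N\ge2$, and let $s:Y\to\R$ be smooth with $\{s\le60\}$ compact. Then there are an open set $\Omega$ with $\{s\le0\}\subset\Omega\subset\bar\Omega\subset\{s<60\}$, and a weighted metric $(g_1,\rho_1)$ near $\bar\Omega$ with $g_1\ge g/2$, such that:
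\begin{enumerate}
\item $\partial\Omega$ locally minimizes the weighted area, and its singular set $\Sing$ is empty if $N\le11$ and satisfies $\mathcal H^{N-11}(\Sing)=0$ if $N\ge12$;
\item $Sc(g_1,\rho_1)\ge3/5$ at each point of $\bar\Omega$ where $Sc(g,\rho)\ge1$ and $|ds|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
After doubling a compact domain, with $s>60$ on the added part, we may assume that $Y$ is closed.

\emph{Step 1: the graph.} The function $\tan(x/16)$ blows up at $8\pi<26$. So for every $L$ there is a bounded, odd, nondecreasing smooth function $h$ with $h'\le(1+h^2)/16$ and $h\ge L$ on $[26,\infty)$. Let $P(x)=\log(1+e^x)$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,-\frac14]$ and $\chi=0$ on $[-\frac18,\infty)$. Put $\sigma=30-s$ and
\[
a(z,t)=h\big(\sigma-\chi(t)P(\sigma)+\chi(-t)P(-\sigma)\big).
\]
Then $a$ is nondecreasing in $t$ and $|\nabla_za|\le(1+a^2)|ds|/16$. Also $a\le0$ for $t\le-\frac14$, $a\ge0$ for $t\ge\frac14$, and $a=h(\sigma)$ for $|t|\le\frac18$.

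Solve \eqref{cap}. The maximum principle gives $|v|\le\frac14$. By Lemma \ref{graph}(4) we can fix $L$ so that, for all $T$,
\[
v\le-\tfrac18\ \text{ on }\{s\le3\},\qquad v\ge\tfrac18\ \text{ on }\{s\ge57\}.
\]
Let $G=\cosh(u/4)$ and $\rho_1=\rho\,G^{1/2}/W$. By Lemma \ref{graph}(3),
\[
\Delta_{g_T,\rho}G/G\le\tfrac1{16}+\tfrac14|H|\le\tfrac18+\tfrac14H^2 .
\]
Moreover $H^2\ge\frac12a^2-\frac1{16}$. Lemmas \ref{graph}(2) and \ref{formulas}(2) now give, at the points named in (2),
\begin{equation}\label{twothirds}
Sc(g_T,\rho_1)\ge1+\tfrac34H^2-\tfrac18(1+a^2)-\tfrac18>\tfrac23 .
\end{equation}

\emph{Step 2: a closed minimization problem.} Below, $T$ is large and $C$ denotes constants independent of $T$. The weighted area of $(g_T,\rho_1)$ is the area of $\hat g=\rho_1^{2/(N-1)}g_T$. Since $W\le CT$, on the $g$-ball of radius $1/T$ about a point $z$ the $\hat g$-area of hypersurfaces agrees with $e^{T|v(z)|/8}$ times the $g$-area, up to factors $T^{\pm C}$.

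Fix regular values $s_0\in(1,2)$ and $s_1\in(58,59)$, and put $V=\{s_0\le s\le s_1\}$. Let $Z$ be the double of $V$, with a fixed smooth extension of $g|_V$. We regard $\{|v|<\frac18\}$ as a subset of the first copy of $V$. Extend $\hat g$ from $\{|v|\le\frac1{10}\}$ to $Z$ by patching it with a large multiple of $g$. We can arrange that
\begin{equation}\label{heavy}
\hat g\text{-area}\ \ge\ T^{-C}e^{T/160}\cdot(g\text{-area})\qquad\text{on }Z\setminus\{|v|<\tfrac1{20}\}.
\end{equation}
Perturb $\hat g$ as in Theorem \ref{generic}, and let $\Sigma$ be the resulting minimizer in the class of $\{s=s_0\}$. (If the class is zero, $\Sigma=0$.) By the coarea formula, some level $\{u=t\}$ with $|t|<1$ has $g$-area at most $CT$. It is a competitor, so $\Sigma$ has $\hat g$-mass at most $T^C$.

\emph{Step 3: confinement.} Suppose that $z\in\supp\Sigma$ and $|v(z)|=\frac1{16}$. Let $\mu(r)$ be the $g$-mass of $\Sigma$ in $B_g(z,r)$. For $N\ge3$, minimality and the isoperimetric inequality give
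\[
\mu(r)\le T^C\mu'(r)^{(N-1)/(N-2)}\qquad\text{for a.e. } r<1/T .
\]
Hence $\mu(1/T)\ge T^{-C}$, which is also clear for $N=2$. As $|\nabla v|\le C$, the estimate \eqref{heavy} applies on this ball and contradicts the mass bound.

So the part of $\Sigma$ outside $\{|v|<\frac1{16}\}$ is a cycle. By \eqref{heavy} its $g$-mass tends to zero as $T\to\infty$. It is therefore null-homologous in $Z$ for large $T$, and it vanishes by minimality. Fix such a $T$. Near $\Sigma$ the perturbed metric is $\rho_1^{2/(N-1)}g_1$, where $g_1$ is a metric on $Y$ as close to $g_T$ as we wish. Thus (2) follows from \eqref{twothirds}.

Finally, $Z$ retracts onto $V$. So $\Sigma$ is the boundary of an integer-valued function $b$ on $Y$ with $b=1$ on $\{s\le s_0\}$ and $b=0$ on $\{s\ge s_1\}$. The mass of $\Sigma$ is the sum of the masses of the cycles $\partial\{b\ge j\}$, and $\partial\{b\ge1\}$ is homologous to $\Sigma$. By minimality $\Sigma=\partial\Omega$ with $\Omega=\{b\ge1\}$.
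\end{proof}

\subsection{Shielding the singular set}

\begin{proposition}\label{shield}
Let $\Omega$, $\Sing$ and $(g_1,\rho_1)$ be as in Proposition \ref{cut}, and put $\Sigma=\partial\Omega$. Let $O$ be an open set containing $\Sing$, let $\epsilon>0$, and let $\lambda:\R\to[1,\infty)$ be smooth with $\lambda=1$ on $(-\infty,0]$. Then there are a smooth compact domain $\bar\Omega'$ which agrees with $\bar\Omega$ outside $O$, a weighted metric $(g_2,\rho_2)$ on $\Sigma'=\partial\Omega'$, and a smooth function $w$ on $\Sigma'$, such that:
\begin{enumerate}
\item $w\le0$ outside $O$, and $\Sigma'$ coincides with $\Sigma\setminus\Sing$ near $\{w\le2\}$;
\item $g_2\ge\lambda(w)^2g_1$ and $|dw|_{g_2}\le\epsilon$ on $\{w\le2\}$;
\item $Sc(g_2,\rho_2)\ge1/3$ at each point of $\{w\le2\}$ where $Sc(g_1,\rho_1)\ge3/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lower bounds for scalar curvature in this proof refer to points where $Sc(g_1,\rho_1)\ge3/5$. By stability there is $\omega>0$ on $\Sigma\setminus\Sing$ with $\dot H\ge0$; see \cite{FCS}. By Lemma \ref{formulas}(1),
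\[
Sc(g_1|_\Sigma,\rho_1\omega)\ge\tfrac35+|\nabla\log\omega|^2 .
\]
If $\Sing=\varnothing$, take this weighted metric and $w=0$. Otherwise $n=\dim\Sigma\ge11$. Put $\Lambda=\max_{[0,2]}\lambda$.

\emph{Step 1: a potential.} Embed a neighborhood of $\Sigma$ in $(Y,g_1)$ isometrically in a Euclidean space. For every $\delta>0$, the $r$-neighborhood of $\Sing$ in $Y$ has volume $O(r^{8-\delta})$ \cite[Theorem 5.8]{CN}. So $\Sing$ has a $2^{-j}$-net with $O(2^{j(n-13/2)})$ points. Give each point of the $j$-th net the mass $2^{-j(n-6)}$, sum over $j\ge0$, and normalize to a probability measure $\mu$. The function $U(z)=\int|z-x|^{3-n}d\mu(x)$ is smooth off $\Sing$, and
\[
c\,\dist(\cdot,\Sing)^{-3}\le U\le\dist(\cdot,\Sing)^{3-n},\qquad|\nabla U|\le CU^{4/3}.
\]
The Euclidean mean curvature of $\Sigma\setminus\Sing$ is bounded. So on $\Sigma\setminus\Sing$ the function $r=|\cdot-x|$ satisfies
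\[
\Delta_{\rho_1}r^{3-n}\le-(n-3)r^{1-n}+Cr^{2-n}\le C'-r^{1-n}.
\]
By Jensen's inequality, $\Delta_{\rho_1}U\le C'-U^{1+2/(n-3)}$.

Let $G=1+\tau U$, with $G=\infty$ on $\Sing$, and let $S_*=\frac35-\Delta_{\rho_1}G/G$. Fix $\tau>0$ so small that $\{G\ge2\}\subset O$ and
\[
S_*\ge\tfrac12\ \text{ everywhere},\qquad S_*\ge\Lambda^2\ \text{ on }\{G\ge2\}.
\]
Note that $S_*\to\infty$ as $G\to\infty$. With $\rho_*=\rho_1\omega G^{1/2}$, Lemma \ref{formulas}(2) gives
\begin{equation}\label{slack}
Sc(g_1|_\Sigma,\rho_*)\ge S_*+\tfrac12|\nabla\log G|^2 .
\end{equation}

\emph{Step 2: a profile.} Let $C_1>0$ be the constant of Lemma \ref{graph}(4) for the sets $\Sigma\cap\{G\le2\}\subset\Sigma\cap\{G<3\}$ and the weight $\rho_*$. Choose $G_1\ge3$ such that
\[
S_*\ge\Lambda^2+7(C_1+3)^2+2\qquad\text{on }\{G\ge G_1\}.
\]
Choose $c_1>0$ with $16c_1|\nabla G|\le G^{4/3}$. For a smooth function $0\le\chi\le1$ which vanishes on $(0,G_1]$, solve
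\[
p'=\chi(t)\Big(\frac{p+1}{2t}+c_1p^2t^{-4/3}\Big),\qquad p(G_1)=0 .
\]
If $\chi=1$ on $[G_1+1,\infty)$, the solution blows up at a finite time $G_2$. Indeed, a global solution would grow at least like $t^{1/2}$, while $(1/p)'\le-c_1t^{-4/3}$ would give $1/p\ge3c_1t^{-1/3}$. By switching $\chi$ off shortly before $G_2$ we obtain, for every $L$, a solution which equals a constant larger than $L$ on $[G_2,\infty)$. The function $h=p(G)$ satisfies
\begin{equation}\label{ricc}
2|\nabla h|\le(h+1)|\nabla\log G|+\tfrac18h^2\le\tfrac78h^2+\tfrac32+\tfrac12|\nabla\log G|^2 .
\end{equation}

\emph{Step 3: the graph.} Change $\Omega$ inside $\{G>G_2+3\}$ to a domain $\Omega'$ with smooth boundary $\Sigma'$. Extend $(g_1|_\Sigma,\rho_*)$ arbitrarily from $\Sigma\cap\{G\le G_2+2\}$ to $\Sigma'$. These choices do not depend on $L$. Solve \eqref{cap} on $\Sigma'$ with $a=-h$, and put $w=v-C_1-1$. The maximum principle gives $v\ge0$. By Lemma \ref{graph}(4), $w\le0$ on $\{G\le2\}$, and we can fix $L$ so that $w\ge3$ on $\{G\ge G_2+1\}$ for all $T$. This proves (1).

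On $\{w\le2\}$ we have $H^2=(v-h)^2\ge\frac78h^2-7(C_1+3)^2$. Combine Lemma \ref{graph}(2) with \eqref{slack} and \eqref{ricc}. Where $G\ge G_1$ this gives $Sc(g_T,\rho_*/W)\ge\Lambda^2$. Where $G\le G_1$ we have $\nabla h=0$, so $Sc(g_T,\rho_*/W)\ge S_*$. Since $w>0$ implies $G>2$, in all cases
\[
Sc(g_T,\rho_*/W)\ge\tfrac12\lambda(w)^2\qquad\text{on }\{w\le2\}.
\]
Moreover $|dw|_{g_T}\le1/T$, and $|\Delta_{g_T}w|=O(1/T)$ by Lemma \ref{graph}(3). For large $T$, Lemma \ref{formulas}(3) shows that $g_2=\lambda(w)^2g_T$ and $\rho_2=\lambda(w)^{2-n}\rho_*/W$ satisfy (2) and (3).
\end{proof}

\section{Dimension reduction to the fiber}

Let $\theta:\mathcal B\to BSO$ be a fibration. A \emph{$\theta$-manifold} is a manifold with a lift of its stable tangent bundle to $\mathcal B$, and $\Omega^\theta_*$ denotes the corresponding bordism groups. Cooriented hypersurfaces and regular fibers inherit $\theta$-structures. So a proper map $\varphi$ from a $\theta$-manifold $Y^{d+k}$ to an open ball $B^k(R)\subset\R^k$ defines a class $[\varphi]\in\Omega_d^\theta$, the class of any regular fiber.

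We call a bordism class \emph{positive} if it contains a PSC manifold, possibly empty. We call $(d,\theta)$ \emph{allowed} if $1\le d\le10$, or if $d=11$ and $\mathcal B$ is $BSO\times B\pi$ or $BSpin\times B\pi$ for a discrete group $\pi$.

\begin{theorem}\label{descent}
Let $(d,\theta)$ be allowed and $R=240\cdot24^k$. Let $(Y^{d+k},g,\rho)$ be a weighted $\theta$-manifold with $Sc(g,\rho)\ge1$, and let $\varphi:Y\to B^k(R)$ be smooth and proper with $|d\varphi|\le1$. Then $[\varphi]$ is positive. In particular $[\varphi]=0$ if $d=1$.
\end{theorem}

For the induction we allow a region with no curvature control.

\begin{definition}
Let $(Y^{d+k},g,\rho)$ be a weighted $\theta$-manifold, $\varphi:Y\to B^k(R)$ a smooth proper map, and $\eta:Y\to[0,\infty)$ a smooth function. These data are \emph{admissible of codimension $k$ and size $R$} if:
\begin{itemize}
\item $Sc(g,\rho)\ge1$, $|d\varphi|\le1$ and $|d\eta|\le1$ on $\{\eta<R\}$;
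\item $\eta\equiv0$ when $d\le10$, and the principal $\pi$-covering of $Y$ is trivial over $\supp\eta$ when $d=11$.
\end{itemize}
\end{definition}

\begin{lemma}\label{step}
Admissible data of codimension $k\ge1$ and size $R\ge240$ yield admissible data of codimension $k-1$ and size $R/24$ with the same class in $\Omega_d^\theta$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{cut} with $s=\sqrt{1+|\varphi|^2}-R/2$, and write $\varphi=(\varphi',\varphi_k)\in\R^{k-1}\times\R$.

If $d\le10$ and $\Sing\ne\varnothing$, then $d+k-11\le k-1$, so $\varphi'(\Sing)$ is a null set. If $d=11$, then $\mathcal H^k(\Sing)=0$, and Eilenberg's inequality \cite[2.10.25]{Fed} shows that almost every fiber of $\varphi'|_\Sing$ is $\mathcal H^1$-null. Hence there is $q$ with $|q|<1$ such that $\Sing_q=\Sing\cap\{\varphi'=q\}$ is empty if $d\le10$, and is totally disconnected if $d=11$.

For $d\le10$ put $O_1=\varnothing$. For $d=11$, Lemma \ref{trivial} provides an open set $O_1$, containing $\Sing_q$ and $\supp\eta\cap\{s\le60\}$, over which the covering is trivial. By compactness there are $r\in(0,1)$ and an open set $O$ such that
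\begin{equation}\label{choice}
\Sing\subset O\subset\subset\{0<s<60\},\qquad O\cap\{|\varphi'-q|\le r\}\subset O_1 .
\end{equation}
Choose smooth nondecreasing functions $\lambda$ and $\zeta$ with $\lambda=1$ on $(-\infty,0]$, $\lambda=R/r$ on $[1,\infty)$, $\zeta=0$ on $(-\infty,1]$, and $\zeta=R$ on $[2,\infty)$. Apply Proposition \ref{shield} with $\epsilon$ so small that $\epsilon R\sup\lambda'\le1$ and $\epsilon\sup\zeta'\le1$. On $\Sigma'$ define
\[
\bar\varphi=\lambda(w)(\varphi'-q),\qquad\bar\eta=\eta+\zeta(w),\qquad\bar Y=\{\varphi_k>0,\ |\bar\varphi|<R/4\}.
\]
On $\Sigma'$ we have $|\varphi|\ge R/2-1$. So $|\varphi_k|>1$ wherever $|\varphi'-q|\le R/4$, and $\bar\varphi:\bar Y\to B^{k-1}(R/4)$ is proper.

At a point of $\bar Y$ with $\bar\eta<R$ we have $\eta<R$ and $w<2$. There $Sc(g_2,\rho_2)\ge\frac13$ and $g_2\ge\lambda(w)^2g/2$, so $|d\bar\varphi|_{g_2}\le3$ and $|d\bar\eta|_{g_2}\le3$. A point of $\bar Y$ with $w\ge1$ lies in $O$ and has $|\varphi'-q|\le r$, so it lies in $O_1$ by \eqref{choice}. Thus $\supp\bar\eta\cap\bar Y\subset O_1$. It follows that $(\bar Y,g_2/3,\rho_2,\bar\varphi/6,\bar\eta/6)$ is admissible of size $R/24$.

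It remains to compare the classes. Deforming $\lambda$ linearly to $1$ is a homotopy from $\bar\varphi$ to $\varphi'-q$ on $\Sigma'\cap\{\varphi_k>0\}$, and it is proper over $B^{k-1}(R/4)$. For generic $(y,t)$ with $|y-q|<1$ and $0<t<1$, the compact manifold
\[
\bar\Omega'\cap\{\varphi'=y,\ \varphi_k\ge t\}
\]
is a $\theta$-bordism from $\varphi^{-1}(y,t)$ to $\Sigma'\cap\{\varphi'=y,\ \varphi_k>0\}$. Hence $[\bar\varphi]=[\varphi]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{descent}}]
Start with $\eta=0$ and apply Lemma \ref{step} $k$ times. We obtain a closed manifold $F'$ representing $[\varphi]$, with admissible data of codimension $0$ and size $240$. If $d\le10$, then $\eta=0$ and Lemma \ref{formulas}(4) completes the proof.

Let $d=11$, and let $\iota:F'\to B\pi$ be the structure map. Apply Proposition \ref{cut} to $F'$ with $s=\eta-1$. Since $N=11$, we get a smooth domain $\bar\Omega$ with positive weighted scalar curvature and weighted minimal boundary. Its double has a PSC metric by Lemma \ref{formulas}(4).

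The complement $Q=F'\setminus\Omega$ lies in $\supp\eta$. So $\iota|_Q$ lifts to the contractible space $\widetilde{B\pi}$. Extend this lift over $\bar\Omega$, and let $\iota':\bar\Omega\to B\pi$ be the projection of the extension. The three manifolds $(\bar\Omega,\iota)$, $(\bar\Omega,\iota')$ and $(Q,\iota)$ have a common boundary, so
\[
[F',\iota]=[\bar\Omega\cup-\bar\Omega,\ \iota\cup\iota']+[\bar\Omega\cup Q,\ \iota'\cup\iota].
\]
The first term is positive. In the second term the map is null-homotopic, so this class comes from the bordism group of a point. In the spin case it vanishes, because $\Omega_{11}^{Spin}=0$. In the oriented case it contains a simply connected nonspin manifold, which has a PSC metric by \cite{GL80b}.
\end{proof}

\section{PSC obstruction on fiber bundles: Proof of Theorem \ref{main}}

Let $E\to B=X\#M$ be a bundle with oriented fiber $F$, where $X$ is closed and aspherical. Let $\hat E\to\tilde B$ be its pullback to $\tilde B$. This is a connected covering of $E$. It is orientable, since $\pi_1(F)\to\pi_1(\hat E)$ is onto.

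\subsection{Making the base directions long}
We quote the theorem ``Local stretching'' from \cite[Sec.~3]{OAI2}.

\begin{theorem}[\cite{OAI2}]\label{stretch}
Let $n\ge2$, $0<\delta<1/10$ and $L_*=1.004$. There are $D,T\ge1$, depending only on $n$ and $\delta$, with the following property. Let $h_0$ be a complete metric on an $n$-manifold, and let $h\ge h_0$ and $t\ge T$ be smooth. Let $A$ be compact and $A'$ closed, both nonempty, with $\dist_{h_0}(A,A')\ge D$. For every $0<\delta'<\delta$ there are smooth $h'\ge h$ and $t'\ge t$ with $\dist_{h'}(A,A')\ge L_*D$ and
\[
Sc(h',e^{-t'})\ge Sc(h,e^{-t})+t'^2-t^2-\delta(\tr_hh_0-\tr_{h'}h_0)t'^2-\delta't'^2 .
\]
\end{theorem}

Fix $\delta$ with $(n+1)\delta\le1-L_*^{-2}$, and the corresponding $D$ and $T$. The next lemma is a finite version of the iteration in \cite{OAI2}.

\begin{lemma}\label{rounds}
Let $g$ be complete with $Sc_g\ge T^2+1$. Let $(A_i,A_i')$, $1\le i\le I$, be pairs as above with $\dist_g(A_i,A_i')\ge D$. For every $\Lambda$ there is a weighted metric $(g',\rho)$ with $g'\ge g$, $Sc(g',\rho)\ge1$, and $\dist_{g'}(A_i,A_i')\ge\Lambda$ for all $i$.
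\end{lemma}

\begin{proof}
Put $g_0=g$, $t_0=T$ and $c_j=L_*^{-2j}$. Suppose that every pair has $g_j$-distance at least $L_*^jD$. Apply Theorem \ref{stretch} to the $I$ pairs in turn, starting from $(c_jg_j,t_j)$, with the fixed background $h_0=c_jg_j$ and with $\delta'=\delta/(2I)$. Call the result $(c_jg_{j+1},t_{j+1})$. Every pair now has $g_{j+1}$-distance at least $L_*^{j+1}D$. The decrements of the trace add up to at most $n$. Therefore
\[
Sc(g_{j+1},e^{-t_{j+1}})-Sc(g_j,e^{-t_j})\ge c_j\big((1-(n+1)\delta)t_{j+1}^2-t_j^2\big)\ge c_{j+1}t_{j+1}^2-c_jt_j^2 .
\]
Summing gives $Sc(g_j,e^{-t_j})\ge Sc_g-T^2\ge1$ for every $j$.
\end{proof}

We next define a map that detects the fiber. If $m\le2$, then $B$ is aspherical, and we take $X=B$ and $X_0=\tilde B$. If $m\ge3$, let $X_0\subset\tilde B$ be one lift of the punctured summand $X$. It is a copy of $\tilde X$ with an orbit of discs removed. Each of its boundary spheres separates the simply connected manifold $\tilde B$. So each component of $\tilde B\setminus X_0$ is attached along one sphere, and we collapse it to the center of the corresponding disc.

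In both cases we get a Lipschitz map $\kappa:\hat E\to\tilde X$. Let $Z\subset\hat E$ be the part over $X_0$. Then $\kappa|_Z$ is proper, and $\kappa$ is locally constant off $Z$, with values in the discrete set $\mathcal P$ of centers. Fix a small closed disc $\mathbb D\subset\tilde X\setminus\mathcal P$ over which $\kappa$ is the bundle projection. Let $\psi:\tilde X\to S^m$ collapse the complement of $\mathbb D$ to a point $*$. Then $\psi\kappa$ equals $*$ outside a compact set, and has $F$ as a regular fiber.

\begin{proposition}\label{long}
Suppose that $E$ has a PSC metric. For each $\epsilon>0$ there are a weighted metric $(g',\rho)$ on $\hat E$ with $Sc(g',\rho)\ge1$, and a smooth map $f:\hat E\to S^m$ with $|df|_{g'}\le\epsilon$, such that $f$ is joined to $\psi\kappa$ by a homotopy equal to $*$ outside a compact set.
\end{proposition}

\begin{proof}
Scale the metric so that $Sc_g\ge T^2+1$, and lift it to $\hat E$. Take a maximal $1$-separated set $\{x_i\}_{i\in\mathbb N}$, and put $A_i=\bar B(x_i,1)$ and $U_i=B(x_i,D+1)$. The $A_i$ cover $\hat E$. The cover $\{U_i\}$ has bounded multiplicity, so its nerve $\mathcal N$ is locally finite and finite dimensional.

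Since $\tilde X$ is contractible, the two projections $\tilde X\times\tilde X\to\tilde X$ are joined by a $\pi_1(X)$-equivariant homotopy $\gamma$ which is stationary on the diagonal. By cocompactness, the diameter of the path $\gamma(x,y,\cdot)$ is bounded in terms of $\dist(x,y)$. Define $\beta:\mathcal N\to\tilde X$ inductively by
\[
\beta(e_j)=\kappa(x_j),\qquad\beta\big((1-t)y+te_j\big)=\gamma\big(\beta(y),\kappa(x_j),t\big),
\]
where $e_j$ is the vertex of largest index in a simplex and $y$ lies in the opposite face. The images of the simplices have uniformly bounded diameter. A simplex whose sets $U_i$ all miss $Z$ is sent to a point of $\mathcal P$. As $\kappa|_Z$ is proper, only finitely many simplices have images meeting $\mathbb D$. So $\psi\beta$ is homotopic, with compact support, to a Lipschitz map $\Theta:\mathcal N\to S^m$ which equals $*$ outside a finite subcomplex. Let $K$ be the closure of the union of the $U_i$ over the vertices of this subcomplex. None of these choices depends on $\epsilon$.

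A partition of unity subordinate to $\{U_i\}$ defines a map $\Phi:\hat E\to\mathcal N$. The map $\beta\Phi$ is at bounded distance from $\kappa$, and equals $\kappa$ outside a bounded neighborhood of $Z$. So the preimage of $\mathbb D$ under the homotopy $\gamma(\kappa,\beta\Phi,t)$ is compact. Hence $\Theta\Phi$ is homotopic to $\psi\kappa$ with compact support.

Apply Lemma \ref{rounds} to the finitely many pairs $(A_i,\hat E\setminus U_i)$ with $U_i\cap K\ne\varnothing$. For these $i$ put
\[
b_i=\max\{0,\ 1-2\dist_{g'}(A_i,\cdot)/\Lambda\}.
\]
For the other $i$, let $b_i\ge0$ be any Lipschitz function supported in $U_i$ and equal to $1$ on $A_i$. Use the partition of unity $b_i/\sum_jb_j$. Then $\Theta\Phi$ equals $*$ off $K$, and its $g'$-Lipschitz constant is at most $C/\Lambda$, with $C$ independent of $\Lambda$. Take $\Lambda$ large and smooth this map.
\end{proof}

When $B$ is nonpositively curved, Proposition \ref{long} is elementary, with $g'=g$. Thus our results for $B=T^m$ do not depend on \cite{OAI2}.

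Let $Y$ be the preimage under $f$ of the open hemisphere opposite to $*$. Project this hemisphere orthogonally to the unit ball and dilate by $R=1/\epsilon$. We obtain, for every $R$, a relatively compact open set $Y\subset\hat E$ and a proper map
\begin{equation}\label{control}
\varphi:Y\to B^m(R),\qquad|d\varphi|_{g'}\le1,\qquad[\varphi]=[F],
\end{equation}
where the last equality holds for every $\theta$-structure on $\hat E$. Theorem \ref{descent} now gives our central statement. It does not assume incompressibility.

\begin{theorem}\label{master}
Let $(d,\theta)$ be allowed, and give $\hat E$ a $\theta$-structure. If $E$ admits a PSC metric, then $[F]\in\Omega_d^\theta$ is positive. \qed
\end{theorem}

\subsection{Proofs of the nonexistence results}
We need the bordism theorem \cite{GL80b,SY79}, in the form given in \cite{EF}.

\begin{theorem}\label{bordism}
A closed $\theta$-manifold of dimension at least $5$ admits a PSC metric if its class is positive and its map to $\mathcal B$ is $2$-connected.
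\end{theorem}

For an oriented manifold $N$, let $\theta_N:\mathcal B_N\to BSO$ be the second Moore--Postnikov stage of its stable tangent bundle. Then $\pi_1(\mathcal B_N)=\pi_1(N)$. Also $\pi_2(\mathcal B_N)$ is $0$ if $\tilde N$ is spin, and is $\Z_2$, detected by $w_2$, otherwise.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that $E$ has a PSC metric, and put $\pi=\pi_1(F)$. By Lemma \ref{cover}, the classifying map $F\to B\pi$ extends over $\hat E$.

\textbf{Case 1.} If $d\le4$, then $F\times T^{5-d}\in NPSC^+$ by \cite[Lemma 3.1]{He23}, and we replace $E$ by $E\times T^{5-d}$. So assume $5\le d\le11$. By Theorem \ref{master}, $[F]\in\Omega_d^{SO}(B\pi)$ is positive. Let $N_0$ be a simply connected nonspin $d$-manifold. Then $F\#N_0\#(-N_0)$ represents the same class, and its map to $BSO\times B\pi$ is $2$-connected. It has a PSC metric by Theorem \ref{bordism}, and it maps to $F$ with degree $1$. This contradicts $F\in NPSC^+$.

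\textbf{Case 2.} If $d\le3$, then $F$ is a circle, a surface of positive genus, or a $3$-manifold with an aspherical summand. These lie in $NPSC^+$ (see \cite{GL83}), so Case 1 applies. Let $d\ge5$. If $F$ is totally nonspin, take $\mathcal B=BSO\times B\pi$. If $\tilde E$ is spin and $d\le10$, take $\mathcal B=\mathcal B_{\hat E}$. If $\tilde E$ and $F$ are spin and $d=11$, take $\mathcal B=BSpin\times B\pi$, using Lemma \ref{cover}. In each case $\hat E$ is a $\theta$-manifold and $F\to\mathcal B$ is $2$-connected. Theorems \ref{master} and \ref{bordism} give a PSC metric on $F$, a contradiction.

\textbf{Case 3.} The class $[F]\smallfrown\alpha_1\smallfrown\dots\smallfrown\alpha_{d-2}$ is not spherical, so its image $x\in H_2(B\pi;\Z)$ is nonzero. The $\alpha_i$ extend to $\hat E$ and define a smooth map $\alpha:\hat E\to T^{d-2}$. Take $\varphi$ as in \eqref{control}. Let $Y'\to Y$ be the pullback of $\R^{d-2}\to T^{d-2}$ under $\alpha$, and let $\tilde\alpha:Y'\to\R^{d-2}$ be the lift. For small $c>0$, the map $\frac12(\varphi,c\tilde\alpha)$ has differential of norm at most $1$ and is proper over $B^{m+d-2}(R/2)$. Its regular fiber is a surface representing $\pm x$. For large $R$, Theorem \ref{descent} represents $x$ by oriented PSC surfaces. These are spheres, so $x=0$, a contradiction.

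\textbf{Case 4.} By Lemma \ref{cover}, the spin structure of $F$ extends to $\hat E$. Fix an embedding $T^{m-1}\times[0,1]\subset B^m(1)$, dilate it by $R$, and move it slightly so that its boundary is transverse to $\varphi$. Its preimage $V$ is a compact spin band of width at least $cR$, with $c>0$ independent of $R$. For large $l$, the metric $g'+\rho^{2/l}g_{T^l}$ on $V\times T^l$ has scalar curvature
\[
Sc(g',\rho)-\tfrac1l|\nabla\log\rho|^2\ge\tfrac12 .
\]
This band maps to $B\pi\times T^{m-1+l}$. The regular fiber of $\partial_-V\times T^l\to T^{m-1+l}$ is spin bordant to $F$ over $B\pi$. Under the K\"unneth splitting, one component of the index of $\partial_-V\times T^l$ in $KO_*(C^*(\pi\times\Z^{m-1+l}))$ is therefore the Rosenberg index of $F$, up to sign. So this index is nonzero.

By \cite[Theorem 3.1]{Zei22}, a compact spin band with $Sc\ge\sigma>0$ has width at most $C/\sqrt\sigma$, with $C$ universal, if it carries a flat Hilbert $C^*$-module bundle whose index on $\partial_-$ is nonzero. This is a contradiction for large $R$.
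\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{products}}]
Part (1) follows from Theorem \ref{main}(2), and the ``only if'' direction of (2) from Theorem \ref{main}(1). Suppose that $\tilde B$ is not spin and that a PSC manifold $F'$ maps to $F$ with degree $1$. The fundamental class of $F\times B$ in $H_*(B\pi_1(F\times B);\Z)$ is then represented by the PSC manifold $F'\times B$. By the theorem of Jung and Stolz \cite[Theorem 4.11]{RS}, an oriented totally nonspin manifold of dimension at least $5$ with this property has a PSC metric.
\end{proof}

\section{PSC obstruction on $S^1$ bundles}

\begin{proof}[\textbf{Proof of Theorem \ref{circle}}]
Suppose that $E$ has a PSC metric. The group $\pi=\pi_1(\hat E)$ is cyclic and generated by the fiber. By Theorem \ref{master}, the fiber vanishes in $\Omega_1^{SO}(B\pi)=\pi$, so it is null-homotopic.

Suppose also that $\tilde B$ is spin. The splitting of $T\hat E$ into the trivial vertical line and the pullback of $T\tilde B$ gives $\hat E$ a spin structure. It induces on the fiber the spin structure of the invariant framing of $S^1$. This is the nonzero element of $\Omega_1^{Spin}=\Z_2$, which contradicts Theorem \ref{master}.

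Conversely, assume that the fiber is null-homotopic and that $\tilde B$ is not spin. Then $m\ge4$. Let $N$ be the associated disc bundle. We have $\partial N=E$ and $\pi_1(E)\cong\pi_1(N)$, and $\tilde E$ is an $S^1$ bundle over $\tilde B$. Let $e$ be its Euler class mod $2$. If $\tilde E$ is spin, the Gysin sequence gives $w_2(\tilde B)\in\{0,e\}$. Then $w_2(\tilde B)=e$, so $w_2(\tilde N)=w_2(\tilde B)+e=0$. Thus $E\to\mathcal B_N$ is $2$-connected whether or not $\tilde E$ is spin. Since $E$ bounds the $\theta_N$-manifold $N$, it has a PSC metric by Theorem \ref{bordism}.
\end{proof}

We end with some examples concerning the hypotheses.

\begin{example}\label{sharp}
$\quad$

(a) Let $B=T^3\#(S^2\times S^1)$, and let the Euler class take the value $1$ on $S^2$. The fiber is null-homotopic, but $E$ has no PSC metric by Theorem \ref{circle}.

(b) Let $B=T^4\#\mathbb{CP}^2$, and let the Euler class take the value $1$ on $\mathbb{CP}^1$. Then $E$ has a PSC metric. So incompressibility cannot be dropped from Theorem \ref{main}.

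(c) Let $F$ be a homotopy $9$-sphere with nonzero $\alpha$-invariant. It has no PSC metric, but $F\#N_0$ has one when $N_0$ is simply connected and nonspin \cite{GL80b}. By Corollary \ref{products}(2), $F\times(T^4\#\mathbb{CP}^2)$ has a PSC metric. So the spin hypothesis cannot be dropped from Theorem \ref{main}(2) or (4).

(d) The counterexamples to $S^1$ stability in dimension four \cite{Ros} show that $d\ne4$ is needed in Theorem \ref{main}(2).
\end{example}

\appendix
\section{Topological preliminaries}

\begin{lemma}\label{trivial}
Let $K$ and $S$ be compact subsets of a manifold, with $S$ totally disconnected. A principal covering which is trivial over $K$ is trivial over a neighborhood of $K\cup S$.
\end{lemma}

\begin{proof}
A section over $K$ extends to an open set $U\supset K$. Choose a relatively open and closed subset $S'\subset S$ with $S\cap K\subset S'\subset U$. Split $S\setminus S'$ into finitely many disjoint compact sets, each contained in a coordinate ball. These sets and $K\cup S'$ have pairwise disjoint neighborhoods, over each of which there is a section.
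\end{proof}

\begin{lemma}\label{cover}
If $F$ is oriented and incompressible, then $\pi_1(F)\to\pi_1(\hat E)$ is an isomorphism. If moreover $F$ and $\tilde E$ are spin, then every spin structure on $F$ extends to $\hat E$.
\end{lemma}

\begin{proof}
The map is onto because $\tilde B$ is simply connected, and it is injective by assumption. Call this group $\pi$. If $\tilde E$ is spin, then $w_2(\hat E)$ is pulled back from $H^2(B\pi;\Z_2)$, which injects into $H^2(F;\Z_2)$. Since $w_2(\hat E)$ restricts to $w_2(F)=0$, it vanishes. Finally $H^1(\hat E;\Z_2)\cong H^1(F;\Z_2)$, so restriction is a bijection on spin structures.
\end{proof}

\end{document}
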